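# The Feigin–Fuchs–Gelfand theorem for superspaces and for non-symmetric coefficients

Claude

*Autonomous unpublished manuscript*

**Abstract.** Khoroshkin proved the Feigin–Fuchs–Gelfand conjecture, which describes the cohomology of the Lie algebra $W_n$ of formal vector fields with coefficients in $S^kW_n^*$. We extend his theorem in two directions. First, we compute this cohomology for every Lie superalgebra $W_{n|s}$ and every $k\ge1$. Second, we replace $S^kW_n^*$ by an arbitrary Schur functor $S^\lambda W_n^*$. We prove a vanishing theorem for all $\lambda$, an exact formula for $\lambda=(k,1)$, and an asymptotic formula when $\lambda$ has at most $n$ boxes below its first row. The method is localization at the zeros of the universal vector field.

## 1. Introduction

We work over $\mathbb C$. Duals and cochains are continuous. Let $p_n(j)$ be the number of partitions of $j$ into parts of size at most $n$. It is the dimension of the degree $j$ part of $R=S(\mathfrak{gl}_n^*)^{GL_n}$.

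### 1.1. Previous results

Khoroshkin [K2] proved that, for $k\ge1$,
$$
H^i(W_n,\mathfrak{gl}_n;S^kW_n^*)=\begin{cases}R_{n+k},& i=2n,\\ 0,& i\ne 2n.\end{cases}\tag{1}
$$
The case $k=1$ is due to Gelfand, Feigin and Fuchs [GFF], and the case $n=1$ to Dotsenko [D1]. Current algebra extensions and flags of foliations, in even variables, are treated in [K1, K2].

For the superalgebra $W_{n|s}$, the cohomology with *trivial* coefficients was found by Astashkevich and Fuchs [AF] for $n\le s$ and by Pimenov [P] for $n>s$. Pimenov also computed the absolute cohomology of $\mathfrak{gl}_{n|s}$ with coefficients in $\operatorname{End}(S^\lambda\mathbb C^{n|s})$. For invariant polynomials on finite-dimensional simple superalgebras, see [S].

Other later work concerns stable homology as $n\to\infty$ [D2], finiteness theorems [FKK], invariant operations for $n=1$ [DMS], and central extensions of the dg Witt algebra [GW]. To my knowledge, (1) has not been extended to $W_{n|s}$ in general, nor, for general $n$, to other Schur functors.

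### 1.2. Superspaces

Let $\mathcal O=\mathbb C[[x_1,\dots,x_r]]$, where $r=n+s\ge1$, the first $n$ variables are even, and the rest are odd. Put $W_{n|s}=\operatorname{Der}\mathcal O$. For any linearly compact Lie superalgebra $\mathfrak a$, set
$$
\mathfrak g=W_{n|s}\ltimes(\mathcal O\hat\otimes\mathfrak a),\qquad \mathfrak g_0=\mathfrak{gl}_{n|s}\oplus\mathfrak a,\qquad \mathfrak l=\mathfrak{gl}_n\oplus\mathfrak{gl}_s .
$$
Iterating this construction gives the vector fields that preserve a flag of foliations of a superspace.

Let $\mathcal W(\mathfrak g)$ be the Weil algebra. Let $F^k\mathcal W$ be its part of symmetric degree at least $k$, so that $F^k\mathcal W=\mathcal W$ for $k\le0$. Negative symmetric powers are zero, and $\tilde H$ denotes reduced cohomology.

**Theorem 1.** Let $k\ge1$.

(a) There is an isomorphism
$$H^i(\mathfrak g;S^k\mathfrak g^*)\cong H^{i-2n}(\mathfrak g_0;S^{k+n-s}\mathfrak g_0^*),$$
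and the same holds for cohomology relative to $\mathfrak l$.

(b) $H^i(F^k\mathcal W(\mathfrak g))\cong H^{i-2s}(F^{k+n-s}\mathcal W(\mathfrak g_0))$.

(c) If $n\ge s$, then $\tilde H^i(\mathfrak g)\cong\tilde H^{i-2s}(\mathcal W(\mathfrak g_0)/F^{n-s+1})$. If $n<s$, then $\mathfrak g$ has the cohomology of a sphere of dimension $2s-1$, whatever $\mathfrak a$ is.

Formula (1) is the case $s=0$, $\mathfrak a=0$ of (a), and it is not used in the proof. The new cases are (a) and (b) for $s>0$, and (c) for $s>0$, $\mathfrak a\neq0$.

For $\mathfrak a=0$ the answer is explicit. Call $\lambda$ an *$(n|s)$-hook partition* if $\lambda_{n+1}\le s$. For such $\lambda$, let $a(\lambda)$ be the largest $a\le\min(n,s)$ with $\lambda_{n-a+1}\le s-a$. Put $\Pi_j=\prod_{i=1}^j(1+q^{2i-1})$.

**Theorem 2.** For $W=W_{n|s}$ and $k\ge1$,
$$
\sum_i q^i\dim H^i(W,\mathfrak l;S^kW^*)=q^{2n}\sum_\lambda\ \prod_{j=1}^{a(\lambda)}\frac1{1-q^{2j}},
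$$
$$
\sum_i q^i\dim H^i(W;S^kW^*)=q^{2n}\sum_\lambda\frac{\Pi_n\Pi_s}{\Pi_{a(\lambda)}} .
$$
The sums run over the $(n|s)$-hook partitions of $k+n-s$.

For example, everything vanishes when $k<s-n$. The relative cohomology for $W_{1|1}$ is $\mathbb C^k$ in degree $2$. For $W_{2|1}$ it is nonzero in every even degree $\ge4$.

### 1.3. Non-symmetric coefficients

Now let $W=W_n$ with $n\ge1$. Let $e$ be the Euler field and $T\subset GL_n$ the diagonal torus. Write a nonempty partition as $\lambda=(k,\mu)$, where $k$ is the length of its first row, and put
$$h^i(\lambda)=\dim H^i(W,\mathfrak{gl}_n;S^\lambda W^*).$$

**Theorem 3.**

(a) For every $\lambda$, we have $h^i(\lambda)=0$ unless $|i-2n|\le|\mu|$ and $i\ge n$.

(b) For $\lambda=(k,1)$ the cohomology is concentrated in degree $2n$, and
$$h^{2n}(k,1)=p_n(k)+p_n(k-1)+\dots+p_n(k-n+1)-p_n(k+1).$$

(c) Fix $\mu$ with $|\mu|\le n$, and let $z_\mu=\dim\big(S^\mu(W/\mathbb Ce)^*\big)^T$. As $k\to\infty$,
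$$
h^{2n}(k,\mu)=\frac{z_\mu\,k^{n-1}}{n!\,(n-1)!}+O(k^{n-2}),\qquad h^i(k,\mu)=O(k^{n-2})\quad(i\ne2n).
$$

(d) For every $n$ there is a $\lambda$ with $h^n(\lambda)\ne0$.

The vanishing in (1) is the case $\mu=\varnothing$ of (a). Part (d) shows that concentration in degree $2n$ cannot hold for all $\lambda$. I do not determine $h^i(\lambda)$ exactly for general $\lambda$.

### 1.4. The method

We view $S(\mathfrak g^*)$ as the functions of a vector field $v$. Where $v(0)\ne0$, the field can be straightened. The local cohomology along $v(0)=0$ has such large weights that the Euler field argument of Gelfand and Fuchs removes almost all of it.

The idea is modelled on Bott's residue formula [B] and on Teleman's use of weights in local cohomology [T]. The treatment of odd directions is in the spirit of Duflo and Serganova [DS].

## 2. Proof of Theorem 1

### 2.1. The complex

The superalgebra $\mathfrak g$ is an $\mathcal O$-module and acts on $\mathcal O$, with $[X,fY]=X(f)Y\pm f[X,Y]$. The Euler field $e=\sum x_i\partial_i$ gives a grading $\mathfrak g=\prod_{j\ge-1}\mathfrak g_j$. Choose a monomial topological basis $(e_\alpha)$.

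The algebra $B=C^*(\mathfrak g;S\mathfrak g^*)$ is free supercommutative on generators $\theta^\alpha$ and $v^\alpha$. Their bidegrees (cohomological, symmetric) are $(1,0)$ and $(0,1)$. In $B\hat\otimes\mathfrak g$, the element $\theta=\sum\theta^\alpha e_\alpha$ is odd and $v=\sum v^\alpha e_\alpha$ is even.

Derivations of $B$ act coefficientwise on $B\hat\otimes\mathfrak g$ and on $B[[x]]$. We specify them by their values on $\theta$ and $v$. The differential is
$$d\theta=-\tfrac12[\theta,\theta],\qquad dv=-[\theta,v].$$
The Weil algebra is $(B,d+\kappa)$, where $\kappa\theta=v$ and $\kappa v=0$. In it, bidegree $(p,k)$ has total degree $p+2k$.

Put $D=d+\theta$ on $B[[x]]$ and $D=d+[\theta,\cdot\,]$ on $B\hat\otimes\mathfrak g$. Then $D^2=0$ and $Dv=0$. Also $D$ satisfies the Leibniz rule for the operations $fg$, $fX$ and $X(f)$.

Give *weight* $j$ to the generators dual to $\mathfrak g_j$. The generators of weight $-1$ are
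$$
\begin{aligned}
u_i&=v(x_i)|_{x=0},&\zeta_i&=\theta(x_i)|_{x=0}&&(i\le n),\\
u_i&=\theta(x_i)|_{x=0},&\zeta_i&=v(x_i)|_{x=0}&&(i>n).
\end{aligned}
$$
All the $u_i$ are even and all the $\zeta_i$ are odd.

For $I\subset\{1,\dots,r\}$, let $B_I=B[u_i^{-1}:i\in I]$. There is an exact Čech sequence
$$
0\to B\to\bigoplus_{|I|=1}B_I\to\dots\to B_{\{1,\dots,r\}}\to B_{\rm loc}\to0.\tag{2}
$$
The quotient $B_{\rm loc}$ has a basis consisting of the monomials in which every $u_i$ has a strictly negative exponent. Every derivation of $B$ acts on this sequence.

### 2.2. Away from the zeros

**Lemma 4.** Let $v$ be an even formal vector field over a supercommutative $\mathbb C$-algebra $C$. Suppose that $x_i$ is even and $u_i=v(x_i)|_{x=0}$ is invertible. Then every Cauchy problem $v(f)=g$, $f|_{x_i=0}=f_0$ has a unique solution $f\in C[[x]]$.

*Proof.* We must show that $v:x_iC[[x]]\to C[[x]]$ is bijective. Filtering by order of vanishing at $0$, we may assume that $v$ is constant. For $g$ independent of $x_i$,
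$$v(x_i^{j+1}g)=(j+1)u_ix_i^jg+x_i^{j+1}v(g).$$
So on homogeneous polynomials of a given degree the map is triangular with invertible diagonal. ∎

**Lemma 5.** If $I\ne\varnothing$, then $(B_I,d)$ is acyclic in each symmetric degree $k\ge1$.

*Proof.* Let $K$ be the derivation with $K\theta=0$ and $Kv=v$. It acts by $k$ in symmetric degree $k$. It suffices to find an odd derivation $h$ of bidegree $(-1,0)$ such that $[d,h]$ is invertible in symmetric degrees $k\ge1$.

*Case 1: $I$ contains some $i>n$.* The series $f=Dx_i=\theta(x_i)$ is even and invertible, and $Df=0$. So $\tau=x_i/f$ satisfies $D\tau=1$. Define $h\theta=0$ and $hv=\tau v$. Then
$$[d,h]\theta=0,\qquad [d,h]v=d(\tau v)+[\theta,\tau v]=D(\tau v)=v.$$
Thus $[d,h]=K$.

*Case 2: $I\subset\{1,\dots,n\}$.* Choose $i\in I$. Let $\tau$ solve $v(\tau)=1$, $\tau|_{x_i=0}=0$. Its coefficients involve no $\theta^\alpha$ and have symmetric degree $-1$. Define $h\theta=\tau v$ and $hv=0$, and put $\psi=D\tau$. Then
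$$[d,h]v=-[\tau v,v]=v,\qquad [d,h]\theta=D(\tau v)=\psi v.$$
So $[d,h]=K+Q$, where $Q$ is the even derivation with $Qv=0$ and $Q\theta=\psi v$.

Since $Dv=0$, we have $v(\psi)=D(v(\tau))=0$. Since $d\tau$ vanishes at $x_i=0$, we have $\psi|_{x_i=0}=\theta(\tau)|_{x_i=0}$. Apply $Q$ to these two equations, using $Qv=0$ and $Q\tau=0$:
$$v(Q\psi)=0,\qquad Q\psi|_{x_i=0}=\psi\,v(\tau)|_{x_i=0}=\psi|_{x_i=0}.$$
Lemma 4 gives $Q\psi=\psi$. Hence $Q^2\theta=Q\theta$.

It follows that $B_I$ is generated by eigenvectors of $Q$ with eigenvalues $0$ and $1$, namely $v^\alpha$, $u_j^{-1}$, $\theta^\alpha-Q\theta^\alpha$ and $Q\theta^\alpha$. So $Q$ is diagonalizable with nonnegative integer eigenvalues. It preserves bidegrees, and therefore $k+Q$ is invertible for $k\ge1$. ∎

### 2.3. At the zeros

Let $B^0=C^*(\mathfrak g_0;S\mathfrak g_0^*)$, with differential $d_0$. As an algebra it is generated by the generators of $B$ of weight $0$. Put
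$$\omega=\frac{\zeta_1\cdots\zeta_r}{u_1\cdots u_r}\in B_{\rm loc}.$$
This element has bidegree $(n-s,\ s-n)$.

**Lemma 6.** The weight zero part of $B_{\rm loc}$ is $B^0\omega$. For $f\in B^0$ we have $d(f\omega)=(d_0f)\omega$ and $\kappa(f\omega)=(\kappa f)\omega$. The parts of nonzero weight are $d$-acyclic.

*Proof.* Let $\mathfrak t=\langle x_i\partial_i\rangle$. For $H\in\mathfrak t$, let $\iota_H$ be the odd derivation with $\iota_H\theta=H$ and $\iota_Hv=0$. Then $[d,\iota_e]$ acts as minus the weight. This proves the last assertion.

In a basis monomial of $B_{\rm loc}$, the $u_i$ contribute weight at least $r$. The $\zeta_i$, being odd, contribute at least $-r$. All other generators have nonnegative weight. So the weight zero part is $B^0\omega$.

Every generator of weight $-1$ annihilates $\omega$. Each monomial of $df-d_0f$ contains such a generator, so $(df)\omega=(d_0f)\omega$.

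By bidegree, $d\omega=\chi\omega$ for some $\chi\in C^1(\mathfrak g_0)$. The identity $d^2=0$ shows that $\chi$ is a character of $\mathfrak g_0$. It vanishes on $\mathfrak a$, because $du_i$ and $d\zeta_i$ involve only generators dual to $W_{n|s}$. It vanishes on $\mathfrak t$, because $\chi(H)\omega=[d,\iota_H]\omega$ and $u_i,\zeta_i$ have the same $\mathfrak t$-weight. The off-diagonal matrix units are commutators, so $\chi=0$.

Finally, $\kappa$ sends $\zeta_i$ to $u_i$ for $i\le n$, which cancels a pole. It sends $u_i$ to $\zeta_i$ for $i>n$, which produces $\zeta_i^2=0$. So $\kappa\omega=0$. ∎

### 2.4. End of the proof

**The absolute case of (a).** Use subscripts for the symmetric degree. For $k\ge1$, sequence (2) and Lemmas 5 and 6 give
$$H^i(B)_k\cong H^{i-r}(B_{\rm loc})_k\cong H^{i-r-(n-s)}(B^0)_{k+n-s}.$$
Since $r+n-s=2n$, this is the claim.

**The relative case of (a).** First pass to the $\mathfrak t$-basic subcomplexes. These are spanned by the monomials of $\mathfrak t$-weight zero that contain no $\theta^\alpha$ dual to $\mathfrak t$. So (2) remains exact.

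Both homotopies of Lemma 5 preserve $\mathfrak t$-weights. They also anticommute with each $\iota_H$, because $\iota_H\tau=0$. This is clear in Case 2. In Case 1, $\iota_H\tau$ is a multiple of $x_iH(x_i)$, which vanishes since $x_i^2=0$. Thus (a) holds relative to $\mathfrak t$.

The Weyl group $\Sigma=S_n\times S_s$ acts on (2), with the action on the last two terms twisted by the sign character. The element $\omega$ also transforms by the sign character. So our isomorphism is $\Sigma$-equivariant.

For $M=S^k\mathfrak g^*$, the Hochschild–Serre spectral sequence converging to $H^*(\mathfrak g,\mathfrak t;M)$ has
$$E_1=H^*(\mathfrak l,\mathfrak t)\otimes C^*(\mathfrak g,\mathfrak l;M).$$
Here $\Sigma$ acts trivially on the second factor, and $H^*(\mathfrak l,\mathfrak t)^\Sigma=\mathbb C$. Hence $H^*(\mathfrak g,\mathfrak t;M)^\Sigma=H^*(\mathfrak g,\mathfrak l;M)$. The same holds for $\mathfrak g_0$. Taking $\Sigma$-invariants finishes (a).

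**Part (b).** All the maps commute with $\kappa$. Let $k'>k\ge1$. By the finite filtration by symmetric degree, the acyclicity statements of Lemmas 5 and 6 hold for the subquotients $F^k/F^{k'}$ with differential $d+\kappa$.

The total degree of $\omega$ is $s-n$, so the degree shift is now $r+s-n=2s$. Since $F^{j}\mathcal W$ lies in degrees $\ge2j$, letting $k'\to\infty$ proves (b).

**Part (c).** A Weil algebra has cohomology $\mathbb C$ in degree $0$. So $\tilde H^i(\mathcal W/F^j)=H^{i+1}(F^j\mathcal W)$ for $j\ge1$. Since $\mathcal W(\mathfrak g)/F^1=C^*(\mathfrak g)$, part (c) is the case $k=1$ of (b). ∎

## 3. Proof of Theorem 2

Let $V=V_0\oplus V_1=\mathbb C^{n|s}$ and $\mathfrak s=\mathfrak{gl}(V)$. By the super Cauchy formula [BR],
$$S^j\mathfrak s^*=\bigoplus_{|\lambda|=j}\operatorname{End}(S^\lambda V),$$
and $S^\lambda V\neq0$ exactly when $\lambda$ is an $(n|s)$-hook partition.

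Fix such a $\lambda$. Put $E=S^\lambda V$, $a=a(\lambda)$ and $C=C^*(\mathfrak s,\mathfrak l;\operatorname{End}E)$. By Theorem 1(a), it suffices to prove two statements:

- $H^*(C)$ has Poincaré series $\prod_{j\le a}(1-q^{2j})^{-1}$.
- $H^*(\mathfrak s;\operatorname{End}E)$ has Poincaré polynomial $\Pi_n\Pi_s/\Pi_a$.

The second statement is Pimenov's theorem [P]. We deduce it from the first for completeness.

**Relative cohomology.** Let $\mathfrak n_+=\operatorname{Hom}(V_1,V_0)$ and $\mathfrak n_-=\operatorname{Hom}(V_0,V_1)$. As a vector space,
$$C=\big[C^*(\mathfrak n_+;E)\otimes C^*(\mathfrak n_-;E^*)\big]^{\mathfrak l}.$$
Filter $C$ by the eigenvalue of $\mathrm{id}_{V_0}\in\mathfrak l$ on the first factor. The terms of the differential in which $\mathfrak n_+$ acts on $E$, or $\mathfrak n_-$ on $E^*$, preserve this eigenvalue. The other two terms lower it. So the first page of the spectral sequence is
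$$\operatorname{Hom}_{\mathfrak l}\big(H_*(\mathfrak n_-;E),\,H^*(\mathfrak n_+;E)\big).\tag{3}$$

Both groups in (3) are given by Kostant's formula; compare [CK]. Indeed, both are computed by complexes of polynomial functors
$$U\mapsto\Lambda^*(V_0^*\otimes U)\otimes S^\lambda(V_0\oplus U),$$
evaluated at $U=V_1$. Polynomial functors form a semisimple category, so the answer can be read off from even spaces $U$ of large dimension.

For such $U$, Kostant's theorem [Ko1] gives one summand $S^\alpha V_0\otimes S^\beta U$ for each set $I=\{i_1<\dots<i_n\}$ of positive integers. It lies in degree $\sum_p(i_p-p)$. If $j_1<j_2<\cdots$ is the complement of $I$, its highest weights are
$$\alpha_p=\lambda_{i_p}-i_p+p,\qquad\beta_p=\lambda_{j_p}-j_p+n+p.$$
Different sets $I$ give different $\alpha$.

The summand is nonzero at $U=V_1$ exactly when $\beta_1\le s$. Write $j_1=n-c+1$. Then $\beta_1=\lambda_{n-c+1}+c$, which increases strictly with $c$. So the condition is $c\le a$, that is, $I\supset\{1,\dots,n-a\}$.

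These sets, with their degrees, correspond to partitions with at most $a$ parts. Thus (3) is concentrated in even degrees and has Poincaré series $\prod_{j\le a}(1-q^{2j})^{-1}$. The spectral sequence degenerates, which proves the first statement.

**Absolute cohomology.** The complex $C$ is the dg algebra of $\mathfrak l$-equivariant polynomial maps $F:\mathfrak n_+\oplus\mathfrak n_-\to\operatorname{End}E$, with $(dF)(x)=[x,F(x)]$. It contains the scalar cocycles $\pi_j(x)=\operatorname{tr}(x^{2j}|_{V_0})$.

Split $V=\mathbb C^{n-a|s-a}\oplus\mathbb C^{a|a}$. An odd element $x\in\mathfrak{gl}_{a|a}$ acts by zero on the nonzero direct summand $S^\lambda\mathbb C^{n-a|s-a}$ of $E$. So every scalar coboundary vanishes at such $x$. The functions $\pi_1,\dots,\pi_a$ are algebraically independent on these $x$. Comparing Poincaré series, we get $H^*(C)=\mathbb C[\pi_1,\dots,\pi_a]$.

The Chevalley–Koszul model [GHV] computes absolute cohomology by adjoining to $C$ the primitive generators of $H^*(\mathfrak l)$, whose differentials are the Chern–Weil forms. Here this model is
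$$C\otimes\Lambda(y_1,\dots,y_n,y_1',\dots,y_s'),\qquad dy_j=dy_j'=\pi_j,\quad \deg y_j=\deg y_j'=2j-1.$$
The dg subalgebra $C\otimes\Lambda(y_1,\dots,y_a)$ has cohomology $\mathbb C$, so every $\pi_j$ is exact in it. Each remaining generator therefore multiplies the Poincaré polynomial by $1+q^{2j-1}$. This gives $\Pi_n\Pi_s/\Pi_a$. ∎

## 4. Proof of Theorem 3

### 4.1. Two reductions

Write $W=W_n=\prod_{j\ge-1}\mathfrak g_j$. Put $L_p=\prod_{j\ge p}\mathfrak g_j$ and $V=W/L_0$. As a $GL_n$-module, $W^*=SV\otimes V^*$. As before, $\mathfrak g_j^*$ has weight $j$, so $V$ has weight $1$.

Let $G$ be the affine group scheme of formal coordinate changes fixing $0$. It is the semidirect product of $GL_n$ and a pro-unipotent group with Lie algebra $L_1$. For a rational $G$-module $M$, the complex $[\Lambda L_1^*\otimes M]^{GL_n}$ computes $H^*(G;M)$; see [H].

**Lemma 7.** If $N$ is a direct summand of a tensor power of $W^*$, then
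$$H^i(W,\mathfrak{gl}_n;W^*\otimes N)\cong H^{i-n}(G;\det V^*\otimes V^*\otimes N).$$

*Proof.* This is a form of Shapiro's lemma. The cochain complex on the left is the sum of the spaces
$$[\Lambda^aV^*\otimes\Lambda L_1^*\otimes S^pV\otimes V^*\otimes N]^{GL_n}.$$
The differential does not increase $p-a$. The associated graded complex consists of the invariants in the tensor product of the Koszul complex $\Lambda V^*\otimes SV$ with $C^*(L_1;V^*\otimes N)$. The Koszul complex is exact except at the bottom step $p-a=-n$, where it is $\det V^*$ in degree $n$. ∎

Let $A=SW^*$ be the ring of functions on $W$, and let $u_1,\dots,u_n\in A$ be the coordinates of $v(0)$. The only local cohomology of $A$ along $u=0$ is
$$A_{\rm loc}=H^n_{(u)}(A)=\det V\otimes SV\otimes S\mathfrak{gl}_n^*\otimes SL_1^*,$$
where the last identification is $GL_n$-equivariant. The factor $\det V$ is spanned by $\delta=(u_1\cdots u_n)^{-1}$. The space $\det V\otimes S^pV$ has symmetric degree $-n-p$.

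Let $G'\subset G$ be the stabilizer of $\partial_1$, and let $V'=\langle\partial_2,\dots,\partial_n\rangle$. The Lie algebra of $G'$ consists of the fields in $L_0$ whose coefficients do not depend on $x_1$. So $G'$ is the semidirect product of $GL(V')$ and a pro-unipotent group with Lie algebra $\mathfrak u$, where
$$\mathfrak u^*=\bigoplus_{p\ge1}S^pV'\ \oplus\ \bigoplus_{p\ge2}S^pV'\otimes V'^*.$$
Thus $H^*(G';M)$ is computed by the *open complex* $[\Lambda\mathfrak u^*\otimes M]^{GL(V')}$.

Let $g_c\in GL_n$ multiply $\partial_1$ by $c$ and fix $V'$. We say that a vector of the open complex has symmetric degree $k$ if $g_c$ acts on it by $c^k$. On $V^*$ and $\mathfrak u^*$ only the degrees $0$ and $-1$ occur.

**Lemma 8.** For every rational $G$-module $M$ and every $k$ there is an exact sequence
$$
\cdots\to H^{j-n}(G;A_{\rm loc}\otimes M)_k\to H^j(G;A_k\otimes M)\to H^j(G';M)_k\to H^{j+1-n}(G;A_{\rm loc}\otimes M)_k\to\cdots
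$$

*Proof.* Let $U\subset\operatorname{Spec}A$ be the open set $u\ne0$. Over $u_i\neq0$, use Lemma 4 to solve
$$v(\tau)=1,\quad \tau|_{x_i=0}=0,\qquad v(y_l)=0,\quad y_l|_{x_i=0}=x_l\quad(l\ne i).$$
Then $(\tau,y_l)$ is a formal coordinate system in which $v=\partial/\partial\tau$. So the orbit map $G\to U$ of $\partial_1$ has local sections, and it is a Zariski locally trivial $G'$-torsor. Consequently the $G$-equivariant cohomology of $\mathcal O_U\otimes M$ is $H^*(G';M)$.

The asserted sequence is the long exact sequence of equivariant cohomology with supports in $u=0$. To keep track of $k$, apply the same argument to $G\times\mathbb G_m$, with $\mathbb G_m$ scaling $W$. At the point $\partial_1$, scaling by $c$ agrees with $g_c$. This gives the stated grading. ∎

For $b\ge1$ put $M_b=\det V^*\otimes V^*\otimes(W^*)^{\otimes(b-1)}$. Lemma 7 gives
$$H^{n+j}(W,\mathfrak{gl}_n;S^kW^*\otimes(W^*)^{\otimes b})\cong H^j(G;A_k\otimes M_b).\tag{4}$$
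The groups $H^p(G;A_{\rm loc}\otimes M_b)$ are computed by the *local complex*
$$
C_b^p=\big[\Lambda^pL_1^*\otimes SL_1^*\otimes SV\otimes V^*\otimes(W^*)^{\otimes(b-1)}\otimes S\mathfrak{gl}_n^*\big]^{GL_n}.\tag{5}
$$
By Lemma 8, $H^p(C_b)$ contributes to degree $2n+p$ on the left of (4), and $H^j(G';M_b)$ contributes to degree $n+j$.

### 4.2. Proof of (a)

The case $\mu=\varnothing$ follows from Theorem 1. Let $b=|\mu|\ge1$. Then $S^\lambda W^*$ is a direct summand of $S^kW^*\otimes(W^*)^{\otimes b}$. Vanishing for $i<n$ follows from (4).

In (5), the factor $\Lambda^pL_1^*$ has weights at least $p$, and the other factors together have weights at least $-b$. So $C_b^p=0$ unless $0\le p\le b$.

Now suppose that the open complex of $M_b$ is nonzero in cohomological degree $j$. The centre of $GL(V')$ has weights at least $1$ on $\mathfrak u^*$ and at least $-(n-1)-b$ on $M_b$. So $j\le n-1+b$.

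For a lower bound, note that $\mathfrak u^*$ and $W^*$ are sums of $GL(V')$-modules of the form $S^pV'$ and $S^pV'\otimes V'^*$. Hence some $\det V'\otimes V'^{\otimes c}$ has a constituent in common with a tensor product of $j+b-1$ symmetric powers of $V'$. Every constituent of the former has $n-1$ rows. By Pieri's rule, every constituent of the latter has at most $j+b-1$ rows. So $j\ge n-b$.

All contributions to (4) therefore lie in degrees from $2n-b$ to $2n+b$. ∎

### 4.3. Proof of (b)

Take $b=1$. The open complex of $M_1$ has only negative symmetric degrees, so it does not contribute. It remains to study $d:C_1^0\to C_1^1$.

Write $v(x)=u+Xx+\frac12\varphi(x,x)+\cdots$, and write elements of $\mathfrak g_1$ as $\frac12\gamma(x,x)$. Put $\gamma_w=\gamma(w,\cdot\,)\in\operatorname{End}V$, and define $\varphi_w$ likewise. Up to an overall sign, $\gamma$ acts on the coordinates by
$$u\mapsto0,\qquad X\mapsto\gamma_u,\qquad\varphi_w\mapsto\gamma_{Xw}+[\gamma_w,X].\tag{6}$$

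Regard the factor $V^*$ in (5) as the linear functions of a vector $w$. Put $\delta_i=\delta/u_i$. Then $u_l\delta=0$ for all $l$, $u_i\delta_i=\delta$, and $u_l\delta_i=0$ for $l\ne i$. Define
$$
\alpha_c=\sum_i(X^cw)_i\,\delta_i,\qquad
\beta_{ac}=\operatorname{tr}(X^a\varphi_{X^cw})\,\delta,\qquad
\eta_{ac}=\operatorname{tr}(X^a\gamma_{X^cw})\,\delta .
$$
Their symmetric degrees are $c-n-1$, $a+c+1-n$ and $a+c-n$, respectively.

By weights and the first fundamental theorem of invariant theory, the $\alpha_c$ and $\beta_{ac}$ span $C_1^0$ over $R$, and the $\eta_{ac}$ span $C_1^1$. By Cayley–Hamilton, those with $0\le a,c<n$ suffice.

These elements are $R$-bases. Indeed, at $X=\operatorname{diag}(\xi_1,\dots,\xi_n)$,
$$\operatorname{tr}(X^a\gamma_{X^cw})=\sum_{i,l}\xi_i^a\xi_l^c\,\gamma^i_{il}w_l,$$
and the $n^2$ forms $\gamma^i_{il}w_l$ are linearly independent. So the Vandermonde determinant gives independence of the $\eta_{ac}$. The same argument applies to the $\alpha_c$ and $\beta_{ac}$.

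Let $f\in R$, with derivative $f'_X$ at $X$. Formula (6) gives
$$
d(f\beta_{ac})=f\eta_{a,c+1},\qquad
d(f\alpha_c)=f\sum_{a+a'=c-1}\eta_{aa'}+f'_X(\gamma_{X^cw})\,\delta .
$$
The first formula shows that every $f\eta_{ac}$ with $c\ge1$ is exact. The last term of the second formula is an $R$-linear combination of the $\eta_{ac}$, $a\ge0$. So for $c\ge1$ the second formula shows that $f\eta_{c-1,0}$ is exact. Hence $d$ is surjective.

Put $P=\prod_{i=1}^n(1-t^i)^{-1}$ and $[n]=1+t+\dots+t^{n-1}$. The Hilbert series of $H^0(C_1)$ is then
$$t^{-n-1}P\,\big([n]+t^2[n]^2-t[n]^2\big)=P\,\big(t^{-n-1}-t^{-1}+[n]\big).$$
Thus the cohomology with coefficients in $S^kW^*\otimes W^*$ lies in degree $2n$ and has dimension
$$p_n(k+n+1)-p_n(k+1)+\sum_{j=0}^{n-1}p_n(k-j).$$
Finally, $S^kW^*\otimes W^*=S^{k+1}W^*\oplus S^{(k,1)}W^*$. By Theorem 1, the first summand accounts for $p_n(k+n+1)$. ∎

### 4.4. Proof of (c)

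We use Kostant's theorem [Ko2]: for a finite-dimensional $GL_n$-module $Y$, the $R$-module $[Y\otimes S\mathfrak{gl}_n^*]^{GL_n}$ is free of rank $\dim Y^T$. We also use the estimate
$$p_n(k+c)=\frac{k^{n-1}}{n!\,(n-1)!}+O(k^{n-2})\qquad(c\text{ fixed}).$$

**Step 1: the open complex is small.** Write $W^*=\mathbb C[\partial_1]\otimes Z$, where $Z=SV'\otimes V^*$. For finite-dimensional $M$, the open complex of $M\otimes(W^*)^{\otimes c}$ is, as a graded vector space,
$$[\Lambda\mathfrak u^*\otimes M\otimes Z^{\otimes c}]^{GL(V')}\otimes\mathbb C[y_1,\dots,y_c],\qquad \deg y_i=1.\tag{7}$$
The first factor is finite-dimensional, by the weights of the centre of $GL(V')$. Taking $c=b-1$ gives $\dim H^*(G';M_b)_k=O(k^{b-2})$.

**Step 2: the higher local cohomology is small.** In (5), the product of the factors other than $S\mathfrak{gl}_n^*$ has finite-dimensional weight zero part. So $C_b$ is a finitely generated $R$-module.

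Give *size* $j+1$ to each factor from $\mathfrak g_j^*$ in $\Lambda L_1^*\otimes SL_1^*$. All terms of the differential increase the total size except one, namely
$$d'v_j=-[\theta_j,X]\qquad(j\ge1).$$
Here $v_j,\theta_j$ are the components in $\mathfrak g_j$, and $X=v_0$. Thus the associated graded differential $d'$ is the $R$-linear Koszul differential of the map $\operatorname{ad}X$ on $L_1$.

Only $j\le b$ occurs. Put
$$\Delta(X)=\det(\operatorname{ad}X\,|\,\mathfrak g_1\oplus\dots\oplus\mathfrak g_b)\in R.$$
It is nonzero, since $\Delta(e)\ne0$. After inverting $\Delta$, the differential $d'$ is exact in positive size.

So for $p>0$, $H^p(C_b,d')$ is a finitely generated graded torsion $R$-module. Hence $\dim H^p(C_b)_k=O(k^{n-2})$ for $p>0$. Together with Step 1 and $b=|\mu|\le n$, this proves the estimate for $i\ne2n$. (For $\mu=\varnothing$ use Theorem 1.)

**Step 3: the Euler characteristic.** Let $N=S^\nu W^*$ with $|\nu|=c\le n$. Let $\chi_k(N)$ be the Euler characteristic of the finite-dimensional complex $C^*(W,\mathfrak{gl}_n;A_k\otimes N)$. Then
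$$\chi_k(N)=\sum_a(-1)^a\chi\big(H^*(G;A_k\otimes\Lambda^aV^*\otimes N)\big).$$
Apply Lemma 8 to each term. Write $\Lambda_{-1}$ for the alternating sum of exterior powers.

For the open terms, use (7) with its $S_c$-action. The ring $\mathbb C[y_1,\dots,y_c]$ is the tensor product of its $S_c$-invariants with a finite-dimensional representation. Also $\Lambda_{-1}V^*=(1-t^{-1})\Lambda_{-1}V'^*$. So the generating function of the open contribution is a Laurent polynomial times
$$\frac{1-t^{-1}}{(1-t)\cdots(1-t^c)}.$$
Its poles at roots of unity have order at most $n-1$. So its coefficients are $O(k^{n-2})$.

The local terms are free $R$-modules. Their total rank, counted with signs, is the dimension of the $T$-invariants of the virtual representation
$$(-1)^n\det V\cdot\Lambda_{-1}V^*\cdot SV\cdot\Lambda_{-1}L_1^*\cdot SL_1^*\cdot N=N.$$
Therefore
$$\chi_k(N)=\frac{\dim N^T\cdot k^{n-1}}{n!\,(n-1)!}+O(k^{n-2}).$$

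Expanding the Jacobi–Trudi determinant along its first row gives
$$s_{(k,\mu)}=\sum_j(-1)^js_{(k+j)}\,s_{\mu/(1^j)}.$$
Moreover $\sum_j(-1)^js_{\mu/(1^j)}[W^*]=s_\mu[W^*-1]$, which is the character of $S^\mu(W/\mathbb Ce)^*$. So the Euler characteristic for $S^{(k,\mu)}W^*$ is $z_\mu k^{n-1}/(n!(n-1)!)+O(k^{n-2})$. With Step 2, this proves (c). ∎

### 4.5. Proof of (d)

The space $(W/L_p)^*$ is a finite-dimensional $G$-submodule of $W^*$. Its top exterior power is the character $(\det V)^c$, where $nc=\sum_{j<p}j\dim\mathfrak g_j$. Choose $p$ so that $c\ge2$.

Since $V^*\subset W^*$, the $G$-module
$$\det V\otimes V\cong(\det V)^c\otimes(\Lambda^nV^*)^{\otimes(c-2)}\otimes\Lambda^{n-1}V^*$$
embeds in $(W^*)^{\otimes(b-1)}$ for some $b$. Hence $H^0(G;M_b)\neq0$. Lemma 7 gives $H^n(W,\mathfrak{gl}_n;(W^*)^{\otimes b})\ne0$. So $h^n(\lambda)\ne0$ for some partition $\lambda$ of $b$. ∎
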